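# Loops of Paths and BF Theories: A Short Proof of the Invariance of the Holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connection $A$ and a 2-form $B$ define a holonomy for loops of paths. Cattaneo, Cotta-Ramusino and Rinaldi showed that its trace is insensitive to deformations tangent to the spanned surface, provided that $A$ and $B$ reduce there to an abelian subgroup, or that $B=-F_A$, or that $B=0$. We prove the three cases by one argument, which uses neither Chen integrals nor the curvature of a connection on path space. The holonomy can be computed from either end of the cylinder, and a tangential deformation is the sum of two variations, each invisible from one end. We also make explicit a boundary condition that the theorem requires, and give a direct proof for finite reparametrizations.

## 1. Introduction

Let $P\to M$ be a principal $G$-bundle with a connection $A$, and let $B$ be a 2-form with values in $\operatorname{ad}P$. In [1] the pair $(A,B)$ is turned into a *special connection* over the space of paths in $M$, so that every loop of paths acquires a holonomy. The central result announced in the introduction of [1] is that, for fields reducible to an abelian subgroup, the trace of this holonomy depends on the spanned surface and not on the way the paths sweep it out. Its precise form is Theorem 6.3 of [1], in the numbering of the arXiv version. Our purpose is to give a simpler proof of that theorem.

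We first recall the field-theoretic background and the earlier work, and then outline the argument.

### 1.1. Quantum Field Theory

The fields of a four-dimensional $BF$ theory are pairs $(A,B)$, and the theorem allows the trace of the holonomy to be regarded as a surface observable.

The proof in [1] describes the tangent bundle of the space of horizontal paths and computes the curvature of the special connection by Chen integrals. It then lifts infinitesimal automorphisms of $P$ to that space and inserts the result in a variational formula for the holonomy. Alvarez, Ferreira and Sánchez-Guillén [2], [3] and Baez and Schreiber [4, Prop. 2.13] study the same invariance, for paths with fixed end points, under the name *r-flatness*. They too work through the curvature on path space, where the obstruction appears as a commutator of $B$ with $B+F_A$. Chatterjee, Lahiri and Sengupta [5] treat the case $B=-F_A$ by looking only at the end points of the paths. The recent invariant surface holonomy of Bak and Gustavsson [6] is a different object, built from a loop algebra.

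Our proof starts from a standard fact about $BF$ theories: up to gauge transformations, an infinitesimal diffeomorphism is a shift symmetry plus a term proportional to the field equations (see [7], [8]). For the theory with a cosmological term, the shift is $(\delta A,\delta B)=(-\theta,d_A\theta)$, and the field equation is the vanishing of
$$K=B+F_A .$$

### 1.2. Geometry

In Sect. **2** we write the special connection in two ways: from the initial points of the paths using $B$, and from their end points using $K$. This identity is known. It follows from [1, Theorem 2.1] and is noted in [5] and [9], and the gauge in which we verify it is the one traditionally used for the non-abelian Stokes formula [10], [11]. We then observe that neither expression notices a change of $A$ that commutes with its 2-form and vanishes at its end.

In Sect. **3** we prove the theorem. The field-equation term is invisible in the first expression, and the shift is invisible in the second. This pairing is the contribution of the present paper; we have not found it in the literature. The commutation hypothesis under which it works is the one that appears in [3] and [4].

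As printed in the arXiv version of [1], the theorem asks the deformation to be tangent only to the loop of initial points. Tangency to the loop of end points is also needed, and the statement is false without it (Remark 3.2). This condition holds automatically for loops of loops, and for flows that carry an imbedded cylinder onto itself, which are the situation that [1] has in view.

In Sect. **4** we pass to finite reparametrizations. The Appendix derives the curvature formula of [1] in a few lines; it is not used elsewhere. No result of [1] is assumed.

## 2. The special connection seen from the two ends of a cylinder

Throughout, $G$ is a Lie group, $\operatorname{Tr}$ is the trace in a finite-dimensional representation, $I=[0,1]$, and all data are smooth. The special connection $(A,B)$ is defined on the bundle of $A$-horizontal paths. Its value on a tangent vector $\mathfrak q$ at a horizontal path $q$ is
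$$A(\mathfrak q(0))+\int_0^1B(\mathfrak q(t),\dot q(t))\,dt. \tag{2.1}$$

A *loop of paths* is a map $\Gamma\colon Y\to M$, where $Y=S^1\times I$ has coordinates $(s,t)$. It need not be an immersion. We denote by $\operatorname{Tr}\operatorname{Hol}_{(A,B)}(\Gamma)$ the trace of the holonomy of (2.1) around the loop $s\mapsto\Gamma(s,\cdot)$.

This number depends only on the pull-backs of $P$, $A$ and $B$ to $Y$. In this section, therefore, $A$ and $B$ are fields on a principal bundle $E\to Y$. We set $Y_j=S^1\times\{j\}$ for $j=0,1$, and we call the sets $\{s\}\times I$ *segments*.

### 2.1. The two expressions

A section of $E$ over $(\text{arc})\times I$ is *adapted* if it is $A$-horizontal along every segment. Such sections are obtained by transporting local sections over $Y_0$, and two of them differ by a function of $s$ alone. In an adapted section
$$A=a\,ds,\qquad F_A=-\partial_ta\;ds\wedge dt .$$
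For an $\operatorname{ad}E$-valued 2-form $\beta=\beta_{st}\,ds\wedge dt$, the formula
$$\omega_j(A,\beta)=\Big(a(s,j)+\int_0^1\beta_{st}(s,t)\,dt\Big)\,ds \tag{2.2}$$
defines a connection on $E|_{Y_j}$.

When horizontal paths are labelled by their initial points, (2.1) becomes $\omega_0(A,B)$. Let $W(A,B)$ be the trace of its holonomy around $Y_0$.

**Theorem 2.1.** *Let $K=B+F_A$. Parallel transport along the segments carries $\omega_0(A,B)$ to $\omega_1(A,K)$. Hence $W(A,B)$ is also the trace of the holonomy of $\omega_1(A,K)$.*

*Proof of Theorem 2.1.* In an adapted section the transport is the identity, and
$$a(s,1)+\int_0^1(B_{st}-\partial_ta)\,dt=a(s,0)+\int_0^1B_{st}\,dt. \qquad\square$$

For $K=0$ the theorem says that the end points move by ordinary parallel transport. This is the non-abelian Stokes formula.

### 2.2. Changing the connection

**Definition 2.2.** Two $\operatorname{ad}E$-valued forms *commute along segments* if, in an adapted section, every component of the first at $(s,t)$ commutes with every component of the second at $(s,t')$, for all $s,t,t'$.

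**Theorem 2.3.** *If the 1-form $\eta$ and the 2-form $\beta$ commute along segments, then*
$$\omega_j(A+\eta,\beta)=\omega_j(A,\beta)+\eta|_{Y_j},\qquad j=0,1.$$

*Proof of Theorem 2.3.* Let $\sigma$ be adapted to $A$. Then $\sigma g$ is adapted to $A+\eta$, where
$$\partial_tg=-\eta(\partial_t)\,g,\qquad g(s,j)=1.$$
Fix $s$, and let $b$ be any value taken by $\beta_{st}$ on that segment. We have
$$\partial_t\operatorname{Ad}_{g^{-1}}b=\operatorname{Ad}_{g^{-1}}[\eta(\partial_t),b]=0,$$
so $\operatorname{Ad}_{g^{-1}}b=b$. The integral in (2.2) is therefore unchanged. Since $g=1$ on $Y_j$, the other term changes by $\eta|_{Y_j}$. $\square$

We need one analytic fact. The function $W$ is obtained by solving ordinary differential equations, so it is smooth along smooth finite-parameter families of pairs. By the chain rule, its derivative along a curve of pairs depends only on the velocity $v=(\delta A,\delta B)$, and is linear in $v$. (Write the curve as $(A,B)+rv+r^2w_r$ and treat $r^2$ as a separate parameter.)

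## 3. Invariance of the holonomy under automorphisms of $P$

Let $Z$ be an infinitesimal automorphism of $P$, with flow $\psi_r$ covering a flow $\varphi_r$ on $M$. The variation studied in [1] is
$$\delta\operatorname{Tr}\operatorname{Hol}=\frac{d}{dr}\Big|_{0}\operatorname{Tr}\operatorname{Hol}_{(\psi_r^*A,\psi_r^*B)}(\Gamma)=\frac{d}{dr}\Big|_{0}\operatorname{Tr}\operatorname{Hol}_{(A,B)}(\Gamma_r),$$
where $\Gamma_r=\varphi_r\circ\Gamma$. The two derivatives agree because $\psi_r$ identifies the two sets of fields pulled back to $Y$.

We allow $\Gamma_r$ to be any smooth family with $\Gamma_0=\Gamma$. We write $X=\partial_r\Gamma_r|_{r=0}$, $\Gamma'=\partial_s\Gamma$ and $\dot\Gamma=\partial_t\Gamma$. The conditions on the deformation are:

- **A)** $X(s,0)$ is proportional to $\Gamma'(s,0)$;
- **A′)** $X(s,1)$ is proportional to $\Gamma'(s,1)$;
- **B)** at every point $X$ is a linear combination of $\Gamma'$ and $\dot\Gamma$, with no regularity required of the coefficients.

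Let $\Sigma$ be a submanifold of $M$ containing the image of $\Gamma$. The conditions on the fields are:

- **C)** over $\Sigma$, the connection $A$ reduces to a subbundle with abelian structure group $T$;
- **D)** on that subbundle, $B$ takes values in $\operatorname{Lie}(T)$.

**Theorem 3.1.** *Assume* **A)**, **A′)** *and* **B)**. *Then*
$$\delta\operatorname{Tr}\operatorname{Hol}=0$$
*if* **C)** *and* **D)** *hold, or if $B=-F_A$ on $\Sigma$, or if $B=0$ on $\Sigma$. More generally, it is enough that*
$$\Gamma^*B\ \text{ and }\ \Gamma^*K\ \text{ commute along segments.} \tag{3.1}$$

*Proof of Theorem 3.1.* Each of the three alternatives implies (3.1). In the first, an adapted section can be chosen inside the $T$-subbundle, where both forms take values in $\operatorname{Lie}(T)$. In the other two, one of the forms is zero.

Identify the bundles $\Gamma_r^*P$ with $E=\Gamma^*P$ by parallel transport in the variable $r$. The family $\Gamma_r$ then becomes a curve of pairs $(A_r,B_r)$ on $E$, and we must differentiate $W(A_r,B_r)$.

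In this gauge the connection has no $dr$ component. The definition of curvature and Cartan's formula therefore give, as forms on $Y$,
$$\delta A=i_XF_A,\qquad \delta B=i_Xd_AB+d_A(i_XB).$$
The term $i_Xd_AB$ vanishes, because by **B)** it is a 3-form evaluated on the linearly dependent vectors $X,\Gamma',\dot\Gamma$. Introduce the 1-forms $\xi=i_XK$ and $\theta=i_XB$ on $Y$. Then
$$(\delta A,\delta B)=(\xi,\,0)+(-\theta,\,d_A\theta). \tag{3.2}$$

At a point where $X=u\Gamma'+v\dot\Gamma$ we have
$$\xi=K_{st}\,(u\,dt-v\,ds),\qquad\theta=B_{st}\,(u\,dt-v\,ds).$$
So (3.1) implies that $\xi$ commutes with $B$, and $\theta$ with $K$, along segments. Moreover $\xi|_{Y_0}=0$ by **A)**, and $\theta|_{Y_1}=0$ by **A′)**. Theorem 2.3 now gives, for every real $\kappa$,
$$\omega_0(A+\kappa\xi,\,B)=\omega_0(A,B),\qquad \omega_1(A-\kappa\theta,\,K)=\omega_1(A,K).$$

By the first equation, $W$ is constant along the curve $(A+\kappa\xi,\,B)$. By the second equation and Theorem 2.1, it is constant along the curve $(A-\kappa\theta,\,K-F_{A-\kappa\theta})$. The velocities of these two curves at $\kappa=0$ are the two summands of (3.2). By linearity, $\delta W=0$. $\square$

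**Remark 3.2.** Condition **A′)** was used only to obtain $\theta|_{Y_1}=0$. It is superfluous when $B=0$ on $\Sigma$, and it coincides with **A)** for loops of loops. In these cases Theorem 3.1 contains the statement printed in [1] with no additional hypothesis.

In the remaining cases **A′)** cannot be omitted. Take $G=U(1)$, and let $P$ be trivial over $M=\Sigma=\mathbb R^2/\mathbb Z^2$. Choose $A$ equal to $iy\,dx$ near the strip $0\le y\le\frac12$, and put
$$B=-F_A,\qquad \Gamma(s,t)=(s,t/2),\qquad Z=\sin^2(\pi y)\,\partial_y .$$
Conditions **A)**, **B)**, **C)** and **D)** all hold. By (2.2), however, the holonomy of $\Gamma_r$ is $e^{-iy_r}$, where $y_r$ is the height of its final loop, and $dy_r/dr=1$ at $r=0$. The missing contribution is the boundary term $\theta|_{Y_1}$. It is present in the curvature formula of [1], but not in the expansion that precedes Theorem 6.3 there.

## 4. Dependence on the spanned surface

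The two theorems of Sect. **2** also handle finite reparametrizations, with no differentiation and no isotopy.

**Definition 4.1.** A pair $(A,B)$ on $E\to Y$ is *split* if $\operatorname{ad}E$ has $A$-parallel subbundles $\mathfrak h$ and $\mathfrak k$ with $[\mathfrak h,\mathfrak k]=0$, such that $B$ takes values in $\mathfrak h$ and $K$ takes values in $\mathfrak k$.

Each of the three alternatives in Theorem 3.1 gives a split pair. Under **C)** and **D)**, take for both subbundles the one with fibre $\operatorname{Lie}(T)$. If $B=-F_A$, take $(\mathfrak h,\mathfrak k)=(\operatorname{ad}E,0)$. If $B=0$, take $(0,\operatorname{ad}E)$.

**Theorem 4.2.** *Suppose that the pull-back of $(A,B)$ by $\Gamma$ is split. If $\phi\colon Y\to Y$ is smooth and maps each boundary circle to itself with degree one, then*
$$\operatorname{Tr}\operatorname{Hol}_{(A,B)}(\Gamma\circ\phi)=\operatorname{Tr}\operatorname{Hol}_{(A,B)}(\Gamma).$$

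*Proof of Theorem 4.2.* We work on $Y$. Define a global 1-form $\eta$ by setting, in adapted sections,
$$\eta=\Big(\int_0^tK_{st}(s,t')\,dt'\Big)\,ds .$$
It vanishes on $Y_0$, and it takes values in $\mathfrak k$ because $\mathfrak k$ is parallel. The connection
$$\tilde A=A+\eta=\Big(a(s,0)+\int_0^tB_{st}(s,t')\,dt'\Big)\,ds$$
has curvature $-B$.

These three properties are preserved under pull-back by $\phi$. In particular, $\phi^*\eta$ and $\phi^*B$ commute along segments. Theorem 2.3, followed by Theorem 2.1 with $K=0$, gives
$$W(\phi^*A,\phi^*B)=W(\phi^*\tilde A,\phi^*B)=\operatorname{Tr}\operatorname{Hol}\big(\phi^*\tilde A|_{Y_1}\big).$$
The right-hand side is the Wilson loop of $\tilde A$ along a loop going once around the circle $Y_1$. It does not depend on $\phi$. $\square$

**Corollary 4.3.** *For split pairs, the trace of the holonomy of an imbedded loop of paths depends only on the oriented cylinder and on which boundary circle is the initial one. For an imbedded loop of loops, it depends only on the oriented torus and on the oriented loop of initial points.*

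*Proof of Corollary 4.3.* Two imbeddings with the same such data differ by a map $\phi$ as in Theorem 4.2. In the second case, first cut the torus along the loop of initial points. $\square$

## 5. Conclusions

The invariance theorem of [1] follows from the fundamental theorem of calculus, one linear differential equation, and Cartan's formula. The proof shows two further things.

1. The cases $B=0$ and $B=-F_A$ are the same statement read from opposite ends of the cylinder. The abelian case needs no separate treatment, since only the commutation of $B$ with $B+F_A$ is used.
2. For a split pair, the surface observable is an ordinary Wilson loop of the auxiliary connection $\tilde A$, whose curvature on the cylinder is $-B$.

## 6. Appendix: The curvature

Adapted sections also give the curvature formula of [1, Theorem 2.6]. It suffices to compute on a family of paths $U\times I\to M$, where $U$ is an open ball in $\mathbb R^n$.

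In a section that is horizontal in $t$, the connection is a family $a_t$ of 1-forms on $U$. Write every $\operatorname{ad}P$-valued form as $\beta_t+\hat\beta_t\wedge dt$, where $\beta_t$ and $\hat\beta_t$ are forms on $U$. Then
$$(\widehat{F_A})_t=-\partial_ta_t,\qquad(\widehat{d_AB})_t=\partial_tB_t+d_{a_t}\hat B_t .$$

Put $\alpha_t=a_0+\int_0^t\hat B_{t'}\,dt'$. The form $\alpha_1$ is the special connection, and $\alpha_t-a_t=\int_0^t\hat K_{t'}\,dt'$. Hence
$$\partial_tF_{\alpha_t}=d_{\alpha_t}\hat B_t=(\widehat{d_AB})_t-\partial_tB_t+\int_0^t[\hat K_{t'},\hat B_t]\,dt',$$
where the bracket is the graded bracket of 1-forms. Integrating over $I$, we obtain
$$F_{\alpha_1}=F_{a_0}+B_0-B_1+\int_0^1(\widehat{d_AB})_t\,dt+\iint_{0<t'<t<1}[\hat K_{t'},\hat B_t]\,dt'\,dt .$$
The last term is the Chen bracket of $B+F_A$ with $B$.
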